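\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\tr}{\operatorname{tr}}

\title{Necessary and Sufficient Conditions for Geometric Ergodicity of Metropolis-Hastings with the Barker Proposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
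\maketitle

\begin{abstract}
The Barker proposal was designed to use gradient information in a Metropolis-Hastings algorithm while keeping the robustness of the random walk algorithm. Its geometric ergodicity has been established for targets with spherically symmetric tails, leaving open whether it is geometrically ergodic on the same targets as the random walk. The answer is shown to be yes in dimension one, for semiconvex potentials, and no in higher dimensions, even for a strongly convex polynomial potential.

The main result is an explicit necessary and sufficient condition on the gradient and Hessian of the potential, valid whenever the Hessian varies slowly. Besides a Poincar\'e inequality, the random walk needs the gradient to dominate the curvature, whereas the Barker proposal needs this to happen within one of the most curved coordinates. The condition does not involve the step size and is the same for all bounded monotone balancing functions. It also confirms that exponential tails suffice, as had been expected.

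The results are applied to Bayesian Poisson regression. For the random effects model used to demonstrate its robustness, the Barker algorithm is not geometrically ergodic for any data or step size. A non-centered parameterization restores geometric ergodicity.
\end{abstract}

\section{Introduction}

Many Markov chain Monte Carlo algorithms use the gradient of the log-target in order to move efficiently in high dimensions. This can come at a cost in reliability. The Metropolis-adjusted Langevin algorithm (MALA) fails to be geometrically ergodic when the tails of the target are lighter than Gaussian \cite{RT96b}, a regime in which random walk Metropolis-Hastings (RWMH) typically is geometrically ergodic \cite{JH00, RT96a}. The distinction matters because geometric ergodicity is the usual route to a central limit theorem for sample averages, and so to standard errors \cite{Jones04}.

Livingstone and Zanella \cite{LZ22} asked whether gradients can be used without shrinking the class of targets for which the chain is geometrically ergodic, and introduced the Barker proposal for this purpose. It starts from a random walk increment and tilts the sign of each coordinate in the direction of increasing density. The algorithm has the same dimensional scaling as MALA on product targets and has since been developed in several directions \cite{HLZ20, PV25, VLZ23, VLS26}. Its geometric ergodicity was proved for targets that are spherically symmetric outside a ball and have lighter than exponential tails, and was expected, but not proved, for exponential tails \cite[Section 4.2]{LZ22}. No result for steep, anisotropic targets seems to be available, although these are the targets for which the method was designed.

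This problem is settled in Section~\ref{sec:explicit}. The answer is given here in a special case, with the precise hypotheses deferred. Suppose the target density on $\R^d$ is $e^{-U}$, where $U$ is convex and its Hessian changes by at most a bounded factor over unit distances. Then RWMH is geometrically ergodic if and only if, for some $C$ and all $x$,
\begin{equation}\label{eq:intro-rw}
\max_i \partial_{ii}U(x)\le C\Big(1+\max_i|\partial_iU(x)|\Big),
\end{equation}
while the Barker algorithm is geometrically ergodic if and only if, for some $C$ and all $x$,
\begin{equation}\label{eq:intro-barker}
\max_i \partial_{ii}U(x)\le C\Big(1+\max_i\min\big\{|\partial_iU(x)|,\ \partial_{ii}U(x)\big\}\Big).
\end{equation}
The second condition is strictly stronger. A random walk can pay for climbing in one coordinate by descending in another. In the Barker acceptance ratio the first-order gain from that descent is canceled by the proposal densities, and the cost of climbing remains. The details are given in Theorem~\ref{thm:explicit}, which does not require convexity.

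The gap between \eqref{eq:intro-rw} and \eqref{eq:intro-barker} occurs in standard models. Section~\ref{sec:poisson} considers Poisson regression with a Gaussian prior and shows that, for latent Gaussian models, geometric ergodicity is decided by the signs of the entries of the prior precision matrix. It fails for the random effects model used as a benchmark in \cite{LZ22, VLZ23}. The details are given in Theorem~\ref{thm:poisson} and Proposition~\ref{prop:lower}.

It has long been known that a Metropolis-Hastings chain cannot be geometrically ergodic unless its acceptance probability is bounded away from zero \cite[Proposition 5.1]{RT96a}. The main technical step is a converse, Theorem~\ref{thm:abstract}, for local proposals and semiconvex potentials that satisfy a Poincar\'e inequality. No drift function is constructed. Instead, the region where the gradient is large is controlled by an inequality that plays the role of a drift condition for the Dirichlet form, in the spirit of \cite{BBCG08}. On the remaining region the chain is compared with the proximal sampler \cite{CCSW22, LST21}. The acceptance probability is then bounded by placing a set of fixed volume among the likely moves, as is done with cones for RWMH in \cite{JH00}.

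There is a large related literature for other proposals. Spectral gap bounds for RWMH have been derived from isoperimetry \cite{ALPW24, LT26}, and its behavior for steep potentials is studied in \cite{Power26}. Verifiable sufficient conditions are available for MALA \cite{DM22} and for an implicit variant of it \cite{DHK26}. These results do not apply to the Barker proposal.

The paper is organized as follows. Section~\ref{sec:general} reduces geometric ergodicity to a bound on the acceptance probability, and Section~\ref{sec:explicit} turns that bound into a condition on the potential. Section~\ref{sec:poisson} treats Poisson regression, and Section~\ref{sec:lower} gives a lower bound on the distance to stationarity in the random effects model. Proofs are collected in the appendices.

\section{Geometric Ergodicity of Local Metropolis-Hastings Chains}\label{sec:general}

Let $\pi(x)=e^{-U(x)}$ be a probability density on $\R^d$, and use $\pi$ also for the corresponding distribution. In examples $U$ is specified up to an additive constant.

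\begin{assumption}\label{a:semi}
The potential $U$ is continuously differentiable and semiconvex. That is, for some $\lambda\ge0$ and all $x,y$,
\begin{equation}\label{eq:semi}
U(y)\ge U(x)+\langle\nabla U(x),y-x\rangle-\tfrac{\lambda}{2}\|y-x\|^2 .
\end{equation}
\end{assumption}

This allows any convex $U$ and any $U$ with a Lipschitz gradient. It places no upper bound on the curvature. Define
\[
G_K=\{x:\|\nabla U(x)\|\le K\}.
\]
Applying \eqref{eq:semi} in both directions gives
\begin{equation}\label{eq:level}
|U(x)-U(y)|\le KM+\lambda M^2/2\qquad\text{if } x,y\in G_K \text{ and } \|x-y\|\le M .
\end{equation}

Consider Markov kernels of the form
\[
P(x,dy)=p(x,y)\,dy+(1-a(x))\,\delta_x(dy),\qquad a(x)=\int p(x,y)\,dy,
\]
where $\pi(x)p(x,y)=\pi(y)p(y,x)$. The Metropolis-Hastings algorithm with proposal density $q$ has
\[
p(x,y)=\min\big\{q(x,y),\ e^{U(x)-U(y)}q(y,x)\big\},
\]
and $a(x)$ is its acceptance probability at $x$. The chain is \emph{geometrically ergodic} if there are $\rho<1$ and a finite function $M$ such that $\|P^n(x,\cdot)-\pi\|_{TV}\le M(x)\rho^n$ for all $x$ and $n$.

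Call $\mu$ an \emph{increment density} if it is a continuous, bounded, strictly positive probability density on $\R^d$ with $\mu(-z)=\mu(z)$. Throughout, RWMH means the chain with $q(x,x+z)=\mu(z)$ for some increment density.

\begin{assumption}\label{a:kernel}
The function $p$ is continuous, and $p(x,y)\le C_0\,\mu(y-x)$ for a constant $C_0$ and an increment density $\mu$. For all $K,M<\infty$, $p$ is bounded away from zero on $\{(x,y)\in G_K^2:\|x-y\|\le M\}$.
\end{assumption}

Recall that $\pi$ satisfies a Poincar\'e inequality if there is $C_P<\infty$ such that $\Var_\pi(f)\le C_P\int\|\nabla f\|^2d\pi$ for all smooth, compactly supported $f$. Every log-concave distribution does \cite{Bobkov99}. The property survives bounded perturbations of $U$, and it implies that $\pi$ has an exponential moment \cite[Chapter 4]{BGL14}.

\begin{theorem}\label{thm:abstract}
Under Assumptions~\ref{a:semi} and~\ref{a:kernel}, $P$ is geometrically ergodic if and only if $\pi$ satisfies a Poincar\'e inequality and $\inf_x a(x)>0$.
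\end{theorem}
\begin{proof}
See Appendix~\ref{app:abstract}.
\end{proof}

\subsection{Application to Barker-Type Proposals}

The \emph{Barker proposal} has density
\begin{equation}\label{eq:barker}
q(x,x+z)=\prod_{i=1}^d\frac{2\mu_i(z_i)}{1+\exp\{z_i\,\partial_iU(x)\}},
\end{equation}
where the $\mu_i$ are increment densities on $\R$, usually Gaussian. The step size and any diagonal preconditioner are part of the $\mu_i$. A second version in \cite{LZ22} tilts the sign of the whole vector $z$ at once. To treat both, let $\cJ$ be a partition of $\{1,\ldots,d\}$ into blocks, write $t_+=\max\{t,0\}$, and set
\[
\Phi_x(z)=\sum_{J\in\cJ}\langle\nabla_JU(x),z_J\rangle_+ .
\]

\begin{assumption}\label{a:barker}
The proposal density is continuous and, for a constant $C_1$ and an increment density $\mu$,
\[
C_1^{-1}\mu(z)e^{-\Phi_x(z)}\le q(x,x+z)\le C_1\,\mu(z)e^{-\Phi_x(z)} .
\]
\end{assumption}

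The resulting Metropolis-Hastings chain is called a \emph{Barker-type chain with blocks $\cJ$}. The proposal \eqref{eq:barker} satisfies Assumption~\ref{a:barker} with singleton blocks. More generally, let $\omega$ be a continuous, bounded, non-decreasing, positive function with $\omega(t)=t\,\omega(1/t)$. Then
\[
\omega(1)\min\{1,t\}\le\omega(t)\le\|\omega\|_\infty\min\{1,t\}.
\]
Hence the assumption holds for every locally balanced proposal
\[
q(x,x+z)\propto\prod_{J\in\cJ}\mu_J(z_J)\,\omega\big(e^{-\langle\nabla_JU(x),z_J\rangle}\big),
\]
because by symmetry the normalizing constant of each factor lies in $[\omega(1)/2,\|\omega\|_\infty]$.

For a Barker-type chain,
\begin{equation}\label{eq:p}
C_1^{-1}\le\frac{p(x,x+z)}{\mu(z)\exp\big(-\max\{\Phi_x(z),\Psi_x(z)\}\big)}\le C_1,
\end{equation}
where, with $y=x+z$,
\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_x(z)&=U(y)-U(x)+\Phi_y(-z)=\Phi_y(z)-D_x(z),\\
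D_x(z)&=U(x)-U(y)+\langle\nabla U(y),z\rangle .
\end{split}
\end{equation}
The second expression for $\Psi_x$ uses $t_+-(-t)_+=t$. Since $0\le\Phi_x(z)\le\|\nabla U(x)\|\,\|z\|$, it follows from \eqref{eq:level} that RWMH and all Barker-type chains satisfy Assumption~\ref{a:kernel} whenever Assumption~\ref{a:semi} holds.

\begin{proposition}\label{prop:compare}
Let Assumption~\ref{a:semi} hold. The increment densities of the chains below need not be the same.
\begin{enumerate}
\item[(i)] If some kernel satisfying Assumption~\ref{a:kernel} is geometrically ergodic, then so is RWMH.
\item[(ii)] A Barker-type chain with a single block is geometrically ergodic if and only if RWMH is. In particular, this holds for the Barker algorithm when $d=1$.
\item[(iii)] If $\nabla U$ is Lipschitz, a Barker-type chain is geometrically ergodic if and only if $\pi$ satisfies a Poincar\'e inequality.
\end{enumerate}
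\end{proposition}
\begin{proof}
See Appendix~\ref{app:compare}.
\end{proof}

\section{An Explicit Criterion}\label{sec:explicit}

The single-block version does not share the favorable scaling of \eqref{eq:barker} and is not the one used in practice \cite{LZ22}. The case that remains after Proposition~\ref{prop:compare} is therefore the important one: several blocks and unbounded curvature. It can be decided completely under a slow variation assumption on the Hessian.

\begin{assumption}\label{a:hess}
The potential is twice continuously differentiable, and there are $\lambda\ge0$ and $\kappa\ge1$ such that $H(x)=\nabla^2U(x)+\lambda I_d$ satisfies
\[
H(x)\succeq I_d\quad\text{for all }x,\qquad H(y)\preceq\kappa H(x)\quad\text{whenever }\|x-y\|\le1 .
\]
\end{assumption}

Assumption~\ref{a:hess} implies Assumption~\ref{a:semi}. It holds when the Hessian is bounded and for terms such as $e^{\langle v,x\rangle}$, $\langle v,x\rangle^4$ and $\|x\|^4$, and it is preserved by sums. Let
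\[
h(x)=\tr H(x),\qquad h_J(x)=\sum_{i\in J}H_{ii}(x),
\]
and define
\begin{equation}\label{eq:gamma}
\gamma_{\cJ}(x)=\frac{1}{h(x)}\,\max_{J\in\cJ}\ \min\big\{1+\|\nabla_JU(x)\|,\ h_J(x)\big\}.
\end{equation}

\begin{theorem}\label{thm:explicit}
Let Assumption~\ref{a:hess} hold.
\begin{enumerate}
\item[(i)] A Barker-type chain with blocks $\cJ$ is geometrically ergodic if and only if $\pi$ satisfies a Poincar\'e inequality and $\inf_x\gamma_{\cJ}(x)>0$.
\item[(ii)] RWMH is geometrically ergodic if and only if $\pi$ satisfies a Poincar\'e inequality and
\begin{equation}\label{eq:L0L1}
\sup_x\frac{\|\nabla^2U(x)\|}{1+\|\nabla U(x)\|}<\infty .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:suff} and~\ref{lem:nec} in Appendix~\ref{app:explicit} show that $\inf_x a(x)>0$ if and only if $\inf_x\gamma_\cJ(x)>0$. Thus (i) follows from Theorem~\ref{thm:abstract}. For a single block, $\inf_x\gamma_\cJ(x)>0$ is equivalent to \eqref{eq:L0L1}, so (ii) follows from (i) and Proposition~\ref{prop:compare}(ii).
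\end{proof}

Condition \eqref{eq:L0L1} is known in optimization as $(L_0,L_1)$-smoothness \cite{ZHSJ20}. For convex $U$ and singleton blocks, the conditions of Theorem~\ref{thm:explicit} are \eqref{eq:intro-barker} and \eqref{eq:intro-rw}. Neither depends on the step size, the increment density or the balancing function.

The following consequence includes the case $\beta=1$ left open in \cite[Section 4.2]{LZ22}.

\begin{corollary}\label{cor:beta}
Suppose $U$ is twice continuously differentiable and, outside a ball, equals $\|Ax\|^\beta$ plus a constant, with $A$ invertible and $\beta>0$. Then a Barker-type chain is geometrically ergodic if and only if $\beta\ge1$.
\end{corollary}
\begin{proof}
If $\beta\ge1$, then $U$ is a bounded perturbation of a convex function, so the Poincar\'e inequality holds. If $\beta<1$, it fails because $\pi$ has no exponential moment. For $\beta\le2$ the Hessian is bounded, and Proposition~\ref{prop:compare}(iii) applies. For $\beta>2$ and large $\lambda$, $H(x)$ lies between constant multiples of $(1+\|x\|)^{\beta-2}I_d$. Hence Assumption~\ref{a:hess} holds and every $h_J$ is comparable to $h$. Some block has $\|\nabla_JU(x)\|$ of order $\|x\|^{\beta-1}$ for large $x$, so $\inf_x\gamma_\cJ(x)>0$.
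\end{proof}

\begin{example}\label{ex:poly}
Let $d=2$ and
\[
U(x)=x_1^4+x_1^2+x_1x_2+x_2^2 .
\]
Then $\nabla^2U\succeq I_2$, and Assumption~\ref{a:hess} holds with $\lambda=0$, $h_1=12x_1^2+2$ and $h_2=2$. Since
\[
\langle x,\nabla U(x)\rangle\ge4x_1^4+\|x\|^2\ge4x_1^2\|x\|,
\]
it follows that $\|\nabla U(x)\|\ge4x_1^2$. Thus \eqref{eq:L0L1} holds and RWMH is geometrically ergodic.

On the curve $x_2=-4x_1^3-2x_1$, however, $\partial_1U=0$. For singleton blocks, $\gamma_\cJ(x)\le2/(12x_1^2+4)$ on this curve. Hence the Barker algorithm is not geometrically ergodic for any step size. Adding independent standard normal coordinates gives the same conclusions in every dimension $d\ge2$.
\end{example}

\subsection{Changing the Coordinates}

The failure in Example~\ref{ex:poly} depends on the coordinate system, and it can be removed while still tilting $d$ signs separately. Consider the algorithm that draws a uniformly distributed orthonormal basis at each iteration and then makes one Barker step in that basis, using centered Gaussian $\mu_i$ with a common variance. Other ways of removing the dependence on coordinates are proposed in \cite{VLS26}.

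\begin{proposition}\label{prop:rotate}
Under Assumption~\ref{a:hess}, the Barker algorithm in a random basis is geometrically ergodic if and only if RWMH is.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:rotate}.
\end{proof}

\section{Application to Bayesian Poisson Regression}\label{sec:poisson}

Suppose that, given $\theta\in\R^d$, the observations $Y_1,\ldots,Y_N$ are independent with
\[
Y_j\sim \text{Poisson}\big(t_je^{\langle v_j,\theta\rangle}\big),\qquad t_j>0,\quad v_j\ne0,
\]
and let the prior be $N(\bar\theta,\Lambda^{-1})$ with $\Lambda$ positive definite. The posterior has potential
\begin{equation}\label{eq:poisson}
U(\theta)=\sum_{j=1}^N\big(t_je^{\langle v_j,\theta\rangle}-y_j\langle v_j,\theta\rangle\big)+\tfrac12(\theta-\bar\theta)^\T\Lambda(\theta-\bar\theta).
\end{equation}
This is convex, and Assumption~\ref{a:hess} holds with $\lambda=1$ and $\kappa=\exp(\max_j\|v_j\|)$.

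\begin{theorem}\label{thm:poisson}
Consider the posterior \eqref{eq:poisson}, with any data and any increment densities.
\begin{enumerate}
\item[(i)] RWMH and the single-block Barker-type chains are geometrically ergodic.
\item[(ii)] The Barker algorithm \eqref{eq:barker} is geometrically ergodic if $\Lambda$ is diagonal, or if no $v_j$ has a zero entry.
\item[(iii)] Suppose each $v_j$ is a standard basis vector, and let $\cO$ be the set of coordinates that occur. The Barker algorithm \eqref{eq:barker} is geometrically ergodic if and only if, for every $i\in\cO$ and $k\ne i$,
\begin{equation}\label{eq:signs}
\Lambda_{ik}\le0\ \text{ when }k\in\cO,\qquad \Lambda_{ik}=0\ \text{ when }k\notin\cO .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:poisson}.
\end{proof}

The statement about RWMH is included only for comparison; for earlier work on that chain in Poisson models see \cite{BJ23, CMW01}. Part (iii) covers discretized log-Gaussian Cox processes and Poisson log-normal models. A single negative partial correlation between two observed sites destroys geometric ergodicity, as does any conditional dependence between an observed and an unobserved coordinate. By (ii), whitening the prior restores it, and so does Lebesgue almost every linear reparameterization.

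\subsection{Poisson Random Effects}

For $i=1,\ldots,I$ and $j=1,\ldots,N_i$, with $N_i\ge1$, let
\begin{equation}\label{eq:re}
\theta_0\sim N(0,s^2),\qquad \theta_i\mid\theta_0\stackrel{ind}{\sim}N(\theta_0,\sigma^2),\qquad Y_{ij}\mid\theta\stackrel{ind}{\sim}\text{Poisson}(e^{\theta_i}).
\end{equation}
With $I=50$, this is the benchmark used in \cite{LZ22, VLZ23}.

\begin{corollary}\label{cor:re}
For the posterior of \eqref{eq:re}, the Barker algorithm in the coordinates $(\theta_0,\theta_1,\ldots,\theta_I)$ is not geometrically ergodic for any data, step size or diagonal preconditioner. In the coordinates $(\theta_0,\theta_1-\theta_0,\ldots,\theta_I-\theta_0)$ it is always geometrically ergodic.
\end{corollary}
\begin{proof}
In the first parameterization, $0\notin\cO$ and $\Lambda_{10}=-\sigma^{-2}\ne0$, which violates \eqref{eq:signs}. In the second, $\Lambda$ is diagonal.
\end{proof}

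\section{A Convergence Lower Bound for the Random Effects Model}\label{sec:lower}

The failure in Corollary~\ref{cor:re} can be quantified. When $\theta_0$ is large, each $\theta_i$ is held near its conditional mode by a curvature of order $\theta_0$, and an accepted move must be small in all $I$ of these coordinates at once.

\begin{proposition}\label{prop:lower}
Let $P$ be the Barker algorithm with Gaussian $\mu_i$ for the posterior of \eqref{eq:re}, in the coordinates $(\theta_0,\ldots,\theta_I)$. There is $C<\infty$ such that, for all large $R$, $a(\theta)\le CR^{-I/2}$ on a set $A_R\subset\{R\le\theta_0\le R+1\}$ with $\pi(A_R)\ge e^{-CR^2}$. Consequently, for some $C'<\infty$ and all large $n$,
\[
\int\|P^n(\theta,\cdot)-\pi\|_{TV}\,\pi(d\theta)\ \ge\ \exp\big(-C'n^{4/(I+4)}\big).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

For $I=50$ the exponent is $2/27$. The sets $A_R$ have very small posterior probability, so this does not contradict the good performance seen in simulations. It does show that the time needed to leave a poor starting value can grow like a high power of its distance from the mode.

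\section{Final Remarks}

The targets on which the Barker algorithm is geometrically ergodic have been characterized, through the acceptance probability for semiconvex potentials and explicitly for slowly varying Hessians. The algorithm is as robust as RWMH in one dimension and for Lipschitz gradients, but not in general. For slowly varying Hessians, a random basis removes the difference.

The results have limits. They are qualitative, and no attempt was made to track how the rate depends on the dimension. The exponent in Proposition~\ref{prop:lower} has not been shown to be sharp. Potentials that are not semiconvex, and increment densities that vanish somewhere, are not covered, although the spherically symmetric result of \cite{LZ22} allows some of them. Unbounded balancing functions, including the one that gives MALA, fall outside Assumption~\ref{a:barker}.

\appendix

\section{Proofs for Section~\ref{sec:general}}

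Assumptions~\ref{a:semi} and~\ref{a:kernel} are in force throughout this appendix. Write $B(x,R)$ for a closed ball and $\|\cdot\|_2$ for the norm of $L^2(\pi)$. For a $\pi$-reversible kernel $S$, let
\[
\cE_S(f)=\frac12\iint(f(x)-f(y))^2\,\pi(dx)S(x,dy),\qquad \Gap(S)=\inf_{f}\frac{\cE_S(f)}{\Var_\pi(f)},
\]
and let $\cE_S^+(f)=\langle f,f+Sf\rangle_{L^2(\pi)}$, which is the same integral with $f(x)+f(y)$ in place of $f(x)-f(y)$. Constants $c$ and $C$ may change from line to line and never depend on $f$ or $x$.

\subsection{Preliminary results}

The first lemma says that little volume is available where $U$ is both steep and close to a given level.

\begin{lemma}\label{lem:shell}
For all $R,\Delta>0$,
\[
\lim_{K\to\infty}\ \sup_{x\in\R^d}\ \Leb\big\{y\in B(x,R)\setminus G_K:\ |U(y)-U(x)|\le\Delta\big\}=0 .
\]
\end{lemma}
\begin{proof}
The function $W(y)=U(y)+\lambda\|y-x\|^2/2$ is convex. At any $y$ in the set under consideration, $W(y)$ lies in a fixed interval of length $\ell=2\Delta+\lambda R^2/2$. Moreover, $|\partial_iW(y)|>K_1=K/\sqrt d-\lambda R$ for some $i$. Take $K$ large enough that $K_1>0$.

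On a line parallel to the $i$th axis, each of the sets $\{\partial_iW>K_1\}$ and $\{\partial_iW<-K_1\}$ is an interval on which $W$ is monotone with slope of size at least $K_1$. Each therefore contributes length at most $\ell/K_1$. By Fubini's theorem the volume is at most $2d(2R)^{d-1}\ell/K_1$.
\end{proof}

For a bounded integrable $m:\R^d\to[0,\infty)$, call a function $\nu\ge0$ \emph{$m$-local at $x$} if
\[
\nu(y)\le\min\{1,e^{U(x)-U(y)}\}\,m(y-x)\qquad\text{for all }y .
\]
By Assumption~\ref{a:kernel} and detailed balance, $p(x,\cdot)$ is $C_0\mu$-local at $x$.

\begin{lemma}\label{lem:enter}
Fix $m$, $\Delta$ and $K$. As $K'\to\infty$:
\begin{enumerate}
\item[(i)] $\int\nu(y)\mathbf 1\{y\notin G_{K'},\ U(y)\ge U(x)-\Delta\}\,dy\to0$, uniformly over $x\in\R^d$ and $\nu$ that are $m$-local at $x$;
\item[(ii)] $\int_{G_{K'}^c}\nu(y)\,dy\to0$, uniformly over $x\in G_K$ and $\nu$ that are $m$-local at $x$.
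\end{enumerate}
\end{lemma}
\begin{proof}
Given $\epsilon>0$, choose $R$ with $\int_{\|w\|>R}m\le\epsilon$ and $\Delta'\ge\Delta$ with $e^{-\Delta'}\int m\le\epsilon$. The points with $\|y-x\|>R$ or $U(y)>U(x)+\Delta'$ contribute at most $2\epsilon$. The remaining points in (i) lie in the set of Lemma~\ref{lem:shell}, with $\Delta'$ for $\Delta$, and $\nu\le\|m\|_\infty$. This proves (i).

If $x\in G_K$ and $y\in B(x,R)$, then $U(y)\ge U(x)-KR-\lambda R^2/2$ by \eqref{eq:semi}. Hence (ii) follows from (i).
\end{proof}

\begin{lemma}\label{lem:fat}
If $a_*=\inf_x a(x)>0$, then there are $R_*,\Delta_*,c_*>0$ such that, for every $x$, the set
\[
F_x=\{y\in B(x,R_*):U(y)\le U(x)+\Delta_*\}
\]
satisfies $\int_{F_x}p(x,y)\,dy\ge a_*/2$ and $\Leb(F_x)\ge c_*$.
\end{lemma}
\begin{proof}
Choose $R_*$ and $\Delta_*$ so that $C_0\int_{\|z\|>R_*}\mu\le a_*/4$ and $C_0e^{-\Delta_*}\le a_*/4$. Locality of $p(x,\cdot)$ gives the first bound. The second follows with $c_*=a_*/(2C_0\|\mu\|_\infty)$.
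\end{proof}

\subsection{A comparison principle}

Let $S$ be a $\pi$-reversible kernel that has a density $s(x,y)$ apart from a possible atom at $x$. Call $S$ \emph{regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] For all $K,M$, $s$ is bounded above and away from zero on $\{(x,y)\in G_K^2:\|x-y\|\le M\}$.
\item[(R2)] For every $K$, $\sup_{x\in G_K}S(x,B(x,M)^c)\to0$ as $M\to\infty$.
\item[(R3)] For every $K$, $\sup_{x\in G_K}S(x,G_{K'}^c)\to0$ as $K'\to\infty$.
\item[(R4)] For every $\epsilon>0$ there are $K$ and $C$ such that, for all $f\in L^2(\pi)$,
\[
\int_{G_K^c}f^2\,d\pi\le C\,\cE_S(f)+\epsilon\|f\|_2^2 .
\]
\end{enumerate}

\begin{lemma}\label{lem:comparison}
If $S$ and $S'$ are regular and $\Gap(S)>0$, then $\Gap(S')>0$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and take $K$ from (R4) for $S'$. Choose $K'>K$ so that $S(x,G_{K'}^c)\le\epsilon$ on $G_K$. Then choose $M$ so that $S(x,B(x,M)^c)\le\epsilon$ on $G_{K'}$. Every pair $(x,y)$ is of at least one of the four types below. The stated bounds on their contributions to $\cE_S(f)$ use reversibility and $(u-v)^2\le2u^2+2v^2$.
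\begin{itemize}
\item Pairs with both points outside $G_K$ contribute at most $2\int_{G_K^c}f^2d\pi$.
\item Pairs with one point in $G_K$ and the other outside $G_{K'}$ contribute at most $2\epsilon\|f\|_2^2+2\int_{G_K^c}f^2d\pi$.
\item Pairs in $G_{K'}^2$ with $\|x-y\|>M$ contribute at most $2\epsilon\|f\|_2^2$.
\item Pairs in $G_{K'}^2$ with $\|x-y\|\le M$ contribute at most $C\,\cE_{S'}(f)$, by (R1) for both kernels.
\end{itemize}
Adding these and applying (R4) for $S'$ gives
\[
\cE_S(f)\le C\,\cE_{S'}(f)+8\epsilon\|f\|_2^2 .
\]
Now take $\epsilon=\Gap(S)/16$ and $f$ with mean zero.
\end{proof}

\begin{lemma}\label{lem:P}
If $a_*>0$, then $P$ is regular. Moreover, $\cE_P^+(f)\ge c\|f\|_2^2$ for some $c>0$ and all $f\in L^2(\pi)$.
\end{lemma}
\begin{proof}
Properties (R1) and (R2) follow from Assumption~\ref{a:kernel}, and (R3) follows from Lemma~\ref{lem:enter}(ii).

For (R4), let $\Gamma=\{(x,y):x\notin G_K,\ U(y)\le U(x)+\Delta_*\}$. By Lemma~\ref{lem:fat}, for either choice of sign,
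\begin{align*}
\frac{a_*}{2}\int_{G_K^c}f^2d\pi&\le\iint_\Gamma f(x)^2\pi(x)p(x,y)\,dx\,dy\\
&\le2\iint(f(x)\mp f(y))^2\pi(x)p(x,y)\,dx\,dy+2\iint_\Gamma f(y)^2\pi(y)p(y,x)\,dx\,dy .
\end{align*}
The last double integral is at most
\[
\|f\|_2^2\ \sup_y\int p(y,x)\,\mathbf 1\{x\notin G_K,\ U(x)\ge U(y)-\Delta_*\}\,dx,
\]
and the supremum tends to zero as $K\to\infty$ by Lemma~\ref{lem:enter}(i). This proves (R4), and also its analogue with $\cE_P^+$ in place of $\cE_P$.

Fix $K$ so that this analogue holds with $\epsilon=1/2$. It remains to show that $\int_{G_K}f^2d\pi\le C\cE_P^+(f)$. By (R2) and (R3), there are $K'\ge K$ and $M$ such that, for all $x\in G_K$, the set $N_x=G_{K'}\cap B(x,M)$ satisfies $\int_{N_x}p(x,y)\,dy\ge a_*/2$. Hence $\Leb(N_x)\ge c_*$. For $y,w\in N_x$,
\[
4f(x)^2\le3\big[(f(x)+f(y))^2+(f(x)+f(w))^2+(f(y)+f(w))^2\big].
\]
Average over $y,w\in N_x$ and integrate against $\pi(dx)$ on $G_K$. By \eqref{eq:level}, $\pi(x)\le C\pi(y)$ for $y\in N_x$. Also, for given $y$, the points $x$ with $y\in N_x$ lie in a ball of radius $M$. Each of the three terms is therefore at most
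\[
C\iint_{y,w\in G_{K'},\ \|y-w\|\le2M}(f(y)+f(w))^2\,\pi(y)\,dy\,dw .
\]
By (R1) this is at most $C\cE_P^+(f)$.
\end{proof}

\subsection{The proximal sampler}

Let $\eta=1/(\lambda+1)$ and let $\phi$ be the $N(0,\eta I_d)$ density. Let $X\sim\pi$ and $Z=X+\xi$, where $\xi\sim\phi$ is independent of $X$. Given $Z=z$, the density of $X$ is
\[
\pi_z(y)\propto\exp\big\{-U(y)-\|y-z\|^2/(2\eta)\big\},
\]
which is $1$-strongly log-concave by Assumption~\ref{a:semi}. The proximal sampler is the reversible kernel $T$ with density
\[
t(x,y)=\int\phi(z-x)\,\pi_z(y)\,dz .
\]
Its Dirichlet form is $\cE_T(f)=\E\Var(f(X)\mid Z)$.

\begin{lemma}\label{lem:Tgap}
$\Gap(T)>0$ if and only if $\pi$ satisfies a Poincar\'e inequality.
\end{lemma}
\begin{proof}
If the inequality holds with constant $C_P$, then one step of $T$ contracts the $\chi^2$-divergence from $\pi$ by the factor $(1+\eta/C_P)^{-2}$ \cite[Theorem 4]{CCSW22}. Thus $\Gap(T)\ge1-(1+\eta/C_P)^{-1}$.

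Conversely, a $1$-strongly log-concave distribution satisfies a Poincar\'e inequality with constant $1$ \cite{BL76}. Applying this to each $\pi_z$ gives
\[
\Gap(T)\Var_\pi(f)\le\cE_T(f)\le\int\|\nabla f\|^2d\pi . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:T}
If $a_*>0$, then $T$ is regular.
\end{lemma}
\begin{proof}
For all $x,y,z$,
\begin{equation}\label{eq:ratio}
\pi_z(y)=\pi_z(x)\,e^{U(x)-U(y)}\exp\big\{(\|x-z\|^2-\|y-z\|^2)/(2\eta)\big\}.
\end{equation}
Integrating over $y\in F_x$ and using Lemma~\ref{lem:fat} gives
\begin{equation}\label{eq:upper}
\pi_z(x)\le C\,e^{R_*\|x-z\|/\eta}\qquad\text{for all }x,z .
\end{equation}
If $x\in G_K$ and $\|x-z\|\le R$, then \eqref{eq:semi} and \eqref{eq:ratio} give
\begin{equation}\label{eq:local}
\begin{split}
\pi_z(y)&\le\pi_z(x)\min\{1,e^{U(x)-U(y)}\}\,m_{K,R}(y-x),\\
m_{K,R}(w)&=\exp\big\{(K+R/\eta)\|w\|-\|w\|^2/2\big\}.
\end{split}
\end{equation}
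Two facts follow for such $x$ and $z$. First, integrating \eqref{eq:local} gives $\pi_z(x)\ge1/\int m_{K,R}$. Second, by \eqref{eq:upper}, $\pi_z$ is $m$-local at $x$ for a function $m$ that depends only on $K$ and $R$.

\emph{Property (R1).} By \eqref{eq:upper}, $t(x,y)\le Ce^{R_*\|x-y\|/\eta}$. For the lower bound, restrict the integral defining $t(x,y)$ to $z\in B(x,1)$ and apply the first fact at $y$, with $R=M+1$.

\emph{Properties (R2) and (R3).} Let $x\in G_K$ and choose $R$ with $\Pr(\|\xi\|>R)\le\epsilon$. Then $T(x,\cdot)$ is a mixture of the $\pi_z$ in which, apart from weight at most $\epsilon$, every component is $m$-local at $x$. Integrability of $m$ gives (R2), and Lemma~\ref{lem:enter}(ii) gives (R3).

\emph{Property (R4).} Choose $R_0$ with $\Pr(\|\xi\|\le R_0)=1/2$. The key claim is that
\begin{equation}\label{eq:claim}
\epsilon_K=\sup_z\pi_z\big(B(z,R_0)\setminus G_K\big)\to0\qquad\text{as }K\to\infty .
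\end{equation}
Let $y_z$ be the mode of $\pi_z$, so that $\nabla U(y_z)=(z-y_z)/\eta$. Integration by parts and strong log-concavity give
\[
d=\int\langle-\nabla\log\pi_z(y),\,y-y_z\rangle\,\pi_z(dy)\ge\int\|y-y_z\|^2\,\pi_z(dy).
\]
Fix $R_1>R_0$. If $\|y_z-z\|>R_1$, Markov's inequality gives $\pi_z(B(z,R_0))\le d/(R_1-R_0)^2$. Otherwise $y_z\in G_{R_1/\eta}$, and $\pi_z$ is $m$-local at $y_z$ with $m$ depending only on $R_1$. Lemma~\ref{lem:enter}(ii) then shows that $\pi_z(G_K^c)\to0$ uniformly over these $z$. Letting $K\to\infty$ and then $R_1\to\infty$ proves \eqref{eq:claim}.

Finally, let $\bar f(Z)=\E[f(X)\mid Z]$. Since $\xi$ is independent of $X$,
\begin{align*}
\int_{G_K^c}f^2d\pi&=2\,\E\big[f(X)^2\,\mathbf 1\{X\in B(Z,R_0)\setminus G_K\}\big]\\
&\le4\,\E\big[(f(X)-\bar f(Z))^2\big]+4\epsilon_K\,\E\big[\bar f(Z)^2\big]\\
&\le4\,\cE_T(f)+4\epsilon_K\|f\|_2^2 . \qedhere
\end{align*}
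\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}\label{app:abstract}

Suppose $P$ is geometrically ergodic. A reversible, geometrically ergodic kernel has operator norm less than one on the mean-zero functions in $L^2(\pi)$ \cite{RR97, RT01}. Hence $\Gap(P)>0$. The function $a(x)=\int p(x,x+z)\,dz$ is continuous by dominated convergence. For a ball $A$,
\[
\Gap(P)\,\pi(A)(1-\pi(A))\le\cE_P(\mathbf 1_A)\le\int_Aa\,d\pi .
\]
Shrinking $A$ to a point gives $a_*\ge\Gap(P)>0$. By Lemmas~\ref{lem:P} and~\ref{lem:T}, both $P$ and $T$ are regular. Lemma~\ref{lem:comparison} gives $\Gap(T)>0$, and Lemma~\ref{lem:Tgap} gives the Poincar\'e inequality.

Conversely, suppose $a_*>0$ and the Poincar\'e inequality holds. The same lemmas give $\Gap(T)>0$ and then $\Gap(P)>0$. The bound on $\cE_P^+$ in Lemma~\ref{lem:P} keeps the spectrum away from $-1$. Hence there is $\rho_0\in(0,1)$, with $\rho_0\ge1-a_*$, that bounds the norm of $P$ on mean-zero functions.

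Let $\nu_x(dy)=p(x,y)\,dy$. Its density with respect to $\pi$ is $p(y,x)/\pi(x)\le C/\pi(x)$, so
\[
\|\nu_xP^k-a(x)\pi\|_{TV}\le C\rho_0^k/\pi(x).
\]
Conditioning on the time of the first accepted move gives
\[
P^n(x,\cdot)-\pi=(1-a(x))^n(\delta_x-\pi)+\sum_{j=0}^{n-1}(1-a(x))^j\big(\nu_xP^{n-1-j}-a(x)\pi\big).
\]
Therefore $\|P^n(x,\cdot)-\pi\|_{TV}\le\rho_0^n+Cn\rho_0^{n-1}/\pi(x)$. This is geometric ergodicity, with any $\rho\in(\rho_0,1)$. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}\label{app:compare}

(i) By Theorem~\ref{thm:abstract}, the Poincar\'e inequality holds and Lemma~\ref{lem:fat} applies. For RWMH and $y\in F_x$,
\[
p(x,y)\ge e^{-\Delta_*}\inf_{B(0,R_*)}\mu .
\]
Since $\Leb(F_x)\ge c_*$, the acceptance probability of RWMH is bounded away from zero, and Theorem~\ref{thm:abstract} applies again.

(ii) One direction is (i). For the other, suppose RWMH is geometrically ergodic and let $y=x+z\in F_x$. With a single block, \eqref{eq:semi} gives
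\begin{align*}
\Phi_x(z)&\le\Delta_*+\lambda R_*^2/2,\\
\Psi_x(z)&=\max\{U(y)-U(x),\,-D_x(z)\}\le\max\{\Delta_*,\ \lambda R_*^2/2\}.
\end{align*}
By \eqref{eq:p} the acceptance probability is bounded away from zero, and Theorem~\ref{thm:abstract} applies.

(iii) Let $L$ be the Lipschitz constant. Changing the sign of any block preserves volume, so $\{z\in B(0,1):\Phi_x(z)=0\}$ fills at least a fraction $2^{-d}$ of the unit ball. For such $z$ and $y=x+z$,
\[
\Phi_y(z)\le\|\nabla U(y)-\nabla U(x)\|\,\|z\|\le L,\qquad D_x(z)\ge-L/2 .
\]
Thus $\Psi_x(z)\le3L/2$ by \eqref{eq:Psi}, so $\inf_xa(x)>0$. Apply Theorem~\ref{thm:abstract}. \qed

\section{Proofs for Section~\ref{sec:explicit}}

\subsection{Main results for Theorem~\ref{thm:explicit}}\label{app:explicit}

Let Assumptions~\ref{a:barker} and~\ref{a:hess} hold. Fix $x$ and abbreviate $g=\nabla U(x)$, $H=H(x)$, $h=h(x)$ and $h_J=h_J(x)$. Write $y=x+z$. For a set $S$ of coordinates, $z_S$ is regarded as a vector of $\R^d$ whose other entries are zero. Note that $h\ge h_J\ge1$. With $\kappa_R=\kappa^{\lceil R\rceil}$, iterating Assumption~\ref{a:hess} gives
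\begin{equation}\label{eq:iterate}
\kappa_R^{-1}H\preceq H(x+z)\preceq\kappa_RH\qquad\text{for }\|z\|\le R .
\end{equation}

\begin{lemma}\label{lem:suff}
For every $\delta>0$ there is $c>0$ such that $\gamma_\cJ(x)\ge\delta$ implies $a(x)\ge c$. The constant depends only on $\delta$, $d$, $\lambda$, $\kappa$, $C_1$ and $\inf_{B(0,1)}\mu$.
\end{lemma}
\begin{proof}
By \eqref{eq:p}, it suffices to find a subset of $B(0,1)$, with volume bounded below, on which $\Phi_x=0$ and $\Psi_x$ is bounded above. Let $L=\kappa+\lambda$. For $\|z\|\le1$, \eqref{eq:iterate} gives
\begin{equation}\label{eq:taylor}
\begin{split}
\|\nabla U(y)-g\|&\le Lh\|z\|,\\
D_x(z)=\int_0^1t\,z^\T\nabla^2U(x+tz)z\,dt&\ge\frac{z^\T Hz}{2\kappa}-\frac\lambda2 .
\end{split}
\end{equation}

First suppose $h\le2/\delta$. The set $\{z\in B(0,1):\Phi_x(z)=0\}$ fills at least a fraction $2^{-d}$ of the ball. On this set, $\Psi_x(z)=\Phi_y(z)-D_x(z)\le2L/\delta+\lambda/2$.

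Now suppose $h>2/\delta$. Some block $J$ has $h_J\ge\delta h$ and $\|g_J\|\ge\delta h-1\ge\delta h/2$. Let $e\in\R^J$ be a unit eigenvector of $H_{JJ}$ for its largest eigenvalue, which is at least $\delta h/d$. Thin slabs have small volume, so there is $b>0$, depending only on $d$, such that
\[
V=\big\{u\in\R^J:\ \|u\|\le1,\ |\langle u,e\rangle|\ge b,\ \langle u,g_J\rangle\le-b\|g_J\|\big\}
\]
fills at least a quarter of the unit ball of $\R^J$. For $0<\epsilon\le1/2$, consider the vectors $z$ with
\[
z_J\in\epsilon V,\qquad \|z_{J^c}\|\le\epsilon^2,\qquad \langle g_{J'},z_{J'}\rangle\le0\ \text{ for every block }J'\ne J .
\]
They satisfy $\|z\|\le2\epsilon\le1$ and $\Phi_x(z)=0$, and their volume is bounded below in terms of $d$ and $\epsilon$.

If $\epsilon\le b\delta/(4L)$, then \eqref{eq:taylor} gives
\[
\langle\nabla_JU(y),z_J\rangle\le-\epsilon b\delta h/2+2Lh\epsilon^2\le0 .
\]
Hence only the other blocks contribute to $\Phi_y(z)$, and
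\[
\Phi_y(z)\le\|\nabla U(y)-g\|\,\|z_{J^c}\|\le2Lh\epsilon^3 .
\]
On the other hand, since $H$ is positive definite,
\[
z^\T Hz\ge\tfrac12z_J^\T Hz_J-z_{J^c}^\T Hz_{J^c}\ge\frac{\epsilon^2b^2\delta h}{2d}-\epsilon^4h .
\]
Combining these bounds with \eqref{eq:Psi} and \eqref{eq:taylor} gives
\[
\Psi_x(z)\le\frac\lambda2+h\epsilon^2\Big(2L\epsilon+\frac{\epsilon^2}{2\kappa}-\frac{b^2\delta}{4d\kappa}\Big).
\]
The term in parentheses is negative for a sufficiently small $\epsilon$ that does not depend on $x$.
\end{proof}

\begin{lemma}\label{lem:nec}
If $\gamma_\cJ(x_n)\to0$, then $a(x_n)\to0$.
\end{lemma}
\begin{proof}
Let $\delta=\gamma_\cJ(x)$, which is at most $1$. The maximum in \eqref{eq:gamma} is at least $1$, so $\delta h\ge1$. Let $S$ be the union of the blocks with $h_J\le\delta h$. Every other block has $\|g_J\|\le\delta h$.

Fix $R\ge1$ and let $\|z\|\le R$. Since $\Phi_y(-z)\ge-\langle\nabla U(y),z_S\rangle$, Taylor's formula gives
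\[
\Psi_x(z)\ge\langle g,z_{S^c}\rangle+\int_0^1(1-t)\,z^\T\nabla^2U(x+tz)z\,dt-\int_0^1z_S^\T\nabla^2U(x+tz)z\,dt .
\]
The first term is at least $-\sqrt d\,\delta hR$. By \eqref{eq:iterate}, the second is at least $z^\T Hz/(2\kappa_R)-\lambda R^2/2$. For the third, note that $z_S^\T Hz_S\le d\delta hR^2$ and $z^\T Hz\le hR^2$. The Cauchy-Schwarz inequality for the form $H(x+tz)$, together with \eqref{eq:iterate}, gives
\[
|z_S^\T\nabla^2U(x+tz)z|\le\kappa_R(d\delta)^{1/2}hR^2+\lambda R^2 .
\]

Let $e$ be a unit eigenvector of $H$ for its largest eigenvalue, so that $z^\T Hz\ge h\langle z,e\rangle^2/d$. Since $1\le\delta h\le\delta^{1/2}h$, the preceding bounds give
\[
\Psi_x(z)\ge h\Big(\frac{\langle z,e\rangle^2}{2d\kappa_R}-C_R\,\delta^{1/2}\Big),
\]
where $C_R$ depends only on $R$, $d$, $\lambda$ and $\kappa$. If $\delta$ is small enough in terms of $R$ and $|\langle z,e\rangle|\ge\delta^{1/8}$, then
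\[
\Psi_x(z)\ge\frac{h\delta^{1/4}}{4d\kappa_R}\ge\frac{\delta^{-3/4}}{4d\kappa_R}.
\]
For such $\delta$, \eqref{eq:p} yields
\[
a(x)\le C_1\Big[\int_{\|z\|>R}\mu(z)\,dz+2\delta^{1/8}(2R)^{d-1}\|\mu\|_\infty+\exp\Big(-\frac{\delta^{-3/4}}{4d\kappa_R}\Big)\Big].
\]
Let $\delta\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rotate}}\label{app:rotate}

The kernel is the average, over orthonormal bases $(o_1,\ldots,o_d)$, of Barker kernels that share $\mu$ and $C_1$. It therefore satisfies Assumption~\ref{a:kernel}, and one direction follows from Proposition~\ref{prop:compare}(i).

Suppose RWMH is geometrically ergodic. By Theorem~\ref{thm:explicit}(ii), the Poincar\'e inequality holds and $h\le C(1+\|g\|)$ at every $x$. Let $e$ be a unit eigenvector of $H$ for its largest eigenvalue. There is $b>0$, depending only on $d$, such that with probability at least $1/2$ the random basis satisfies $|\langle o_i,e\rangle|\ge b$ for all $i$. On this event, $o_i^\T Ho_i\ge b^2h/d$ for every $i$. Also, some $i$ has $|\langle g,o_i\rangle|\ge\|g\|/\sqrt d$.

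Thus, on this event, the quantity \eqref{eq:gamma} computed in the random basis is at least a constant $\delta>0$ that does not depend on $x$. Assumption~\ref{a:hess} is invariant under rotations, so Lemma~\ref{lem:suff} gives $a(x)\ge c/2$. Apply Theorem~\ref{thm:abstract}. \qed

\section{Proofs for Sections~\ref{sec:poisson} and~\ref{sec:lower}}

\subsection{Proof of Theorem~\ref{thm:poisson}}\label{app:poisson}

The posterior is log-concave. By Theorem~\ref{thm:explicit} and Proposition~\ref{prop:compare}(ii), only the condition $\inf\gamma_\cJ>0$ needs to be examined.

\emph{Parts (i) and (ii).} Suppose $\gamma_\cJ(\theta^n)\to0$ along a sequence $\theta^n$. Then
\[
h^n=h(\theta^n)=d+\tr\Lambda+\sum_jt_je^{\langle v_j,\theta^n\rangle}\|v_j\|^2\to\infty .
\]
Pass to a subsequence along which the limits $w_j=\lim t_je^{\langle v_j,\theta^n\rangle}/h^n$ exist. They are not all zero. Put $v=\sum_jw_jv_j$. If $w_j>0$, then $\langle v_j,\theta^n\rangle\to\infty$. Hence $\langle v,\theta^n\rangle\to\infty$, and in particular $v\ne0$.

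Let $S$ be the union of the blocks on which some $v_j$ with $w_j>0$ is non-zero. Then $v$ vanishes outside $S$. Each of these blocks has $\liminf h_J(\theta^n)/h^n>0$, so $\gamma_\cJ(\theta^n)\to0$ forces $\nabla_SU(\theta^n)/h^n\to0$. Since
\[
\nabla U(\theta^n)/h^n=v+\Lambda\theta^n/h^n+o(1),
\]
it follows that $(\Lambda\theta^n)_S/h^n\to-v_S$.

If there is a single block, or if no $v_j$ has a zero entry, then $S$ contains every coordinate. If $\Lambda$ is diagonal, then $\Lambda_{SS^c}=0$. In each case $(\Lambda\theta^n)_S=\Lambda_{SS}\theta^n_S$, and therefore
\[
\langle v,\theta^n\rangle/h^n\to-v_S^\T\Lambda_{SS}^{-1}v_S<0 .
\]
This contradicts $\langle v,\theta^n\rangle\to\infty$.

\emph{Part (iii).} There are constants $b_i\in\R$ and $\tau_i\ge0$, with $\tau_i>0$ exactly for $i\in\cO$, such that
\[
\partial_iU(\theta)=\tau_ie^{\theta_i}+(\Lambda\theta)_i-b_i,\qquad h_i(\theta)=\tau_ie^{\theta_i}+\Lambda_{ii}+1 .
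\]

Suppose \eqref{eq:signs} holds. Given $\theta$, let $i$ maximize $\theta_i$ over $\cO$. Then $h$ and $h_i$ are both comparable to $1+e^{\theta_i}$. By \eqref{eq:signs}, $\Lambda_{ik}\theta_k\ge\Lambda_{ik}\theta_i$ for every $k$. Hence
\[
\partial_iU(\theta)\ge\tau_ie^{\theta_i}-C(1+|\theta_i|).
\]
It follows that $1+|\partial_iU(\theta)|\ge c(1+e^{\theta_i})$, this being trivial when $\theta_i$ is bounded above. Thus $\inf\gamma_\cJ>0$.

Suppose instead that \eqref{eq:signs} fails for the pair $(i,k)$. Put
\[
\theta_i=r,\qquad \theta_k=-(\tau_ie^r+\Lambda_{ii}r-b_i)/\Lambda_{ik},
\]
and set the other coordinates to zero. Then $\partial_iU(\theta)=0$. Either $k\notin\cO$, or $\Lambda_{ik}>0$ and $\theta_k\to-\infty$ as $r\to\infty$. In both cases $h_l$ stays bounded for every $l\ne i$, while $h\to\infty$. Hence $\gamma_\cJ(\theta)\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

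Let $y_i=\sum_jy_{ij}$. For $1\le i\le I$,
\[
\partial_iU(\theta)=N_ie^{\theta_i}+(\theta_i-\theta_0)/\sigma^2-y_i .
\]
As a function of $\theta_i$ this has a unique zero $\theta_i^*(\theta_0)$, and $N_i\sigma^2e^{\theta_i^*(\theta_0)}/\theta_0\to1$ as $\theta_0\to\infty$. Define
\[
A_R=\big\{\theta:\ R\le\theta_0\le R+1,\ \ |\theta_i-\theta_i^*(\theta_0)|\le R^{-1/2}\ \text{ for }1\le i\le I\big\}.
\]
For large $R$, $\theta\in A_R$ and $1\le i\le I$,
\[
N_ie^{\theta_i}\ge cR,\qquad |\partial_iU(\theta)|\le C\sqrt R,\qquad U(\theta)\le CR^2 .
\]
Since $\Leb(A_R)=(2R^{-1/2})^I$, it follows that $\pi(A_R)\ge e^{-CR^2}$.

Keep only the zeroth coordinate in $\Phi_{\theta+z}(-z)$. With $\Lambda$ the prior precision,
\begin{align*}
\Psi_\theta(z)&\ge U(\theta+z)-U(\theta)-z_0\,\partial_0U(\theta+z)\\
&=\sum_{i=1}^I\big[z_i\,\partial_iU(\theta)+N_ie^{\theta_i}(e^{z_i}-1-z_i)\big]+\tfrac12z^\T\Lambda z-z_0(\Lambda z)_0 .
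\end{align*}
The last two terms sum to $\frac12\sum_{i,k\ge1}\Lambda_{ik}z_iz_k-\frac12\Lambda_{00}z_0^2$, which is at least $-\frac12\Lambda_{00}z_0^2$. Since $e^u-1-u\ge\min\{u^2,|u|\}/3$, each term in square brackets is at least $\sqrt R\,|z_i|-C$ once $R$ is large. Thus
\[
\Psi_\theta(z)\ge\sqrt R\sum_{i=1}^I|z_i|-b(z_0),\qquad b(z_0)=C(1+z_0^2)\ge1 .
\]
For $b\ge1$, $\min\{1,e^{-\Psi}\}\le e^{-\Psi/b}$. Hence \eqref{eq:p} and the boundedness of $\mu_1,\ldots,\mu_I$ give
\[
a(\theta)\le C\int\mu_0(z_0)\prod_{i=1}^I\Big(\int e^{-\sqrt R\,|z_i|/b(z_0)}\,dz_i\Big)dz_0\le CR^{-I/2}\int\mu_0(z_0)\,b(z_0)^I\,dz_0 .
\]
The last integral is finite because $\mu_0$ is Gaussian. This proves the bound on $a$.

Since $\pi$ has no atoms, $\|P^n(\theta,\cdot)-\pi\|_{TV}\ge(1-a(\theta))^n$. Therefore, for large $R$,
\[
\int\|P^n(\theta,\cdot)-\pi\|_{TV}\,\pi(d\theta)\ge\pi(A_R)\big(1-CR^{-I/2}\big)^n\ge\exp\big(-CR^2-2CnR^{-I/2}\big).
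\]
Taking $R=n^{2/(I+4)}$ completes the proof. \qed

\end{document}
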